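\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\centerline{\LARGE Universal wave dynamics}
\vspace{.3cm}
\centerline{\LARGE of generic nonlocal maps.}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The nonlocal map $E_{n+1}=K*f(E_n)$ describes a laser cavity with a thin nonlinear slice $f$ and a spatial filter $K$. Formal expansions reduce it to several classical evolution equations, each with its own $K$ and $f$. We prove that a single cavity suffices for all of them. Let $f$ be any phase-invariant slice with a nonzero linear and a nonzero nonlinear Taylor coefficient. Then a Baire-generic integrable kernel above the lasing threshold is universal. By the choice of a weak initial field alone, the cavity reproduces every deterministic translation-invariant evolution of bounded Lipschitz fields with any number of components. It does so over any finite time, to any accuracy, and uniformly on the infinite aperture. The Burgers, Korteweg--de Vries, nonlinear Schr\"odinger, Ginzburg--Landau, Swift--Hohenberg and Navier--Stokes equations are particular cases. Universality fails for every kernel below the threshold and for every linear slice.
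\end{abstract}
\centerline{\large PACS numbers: 05.45.-a, 42.65.Sf, 42.60.-v}
\vspace{1cm}

\section{Introduction.}

Wide-aperture lasers and fluids form similar patterns, because near onset both obey the same few order-parameter equations \cite{Cross}. In an optical cavity the patterns can also be steered by a mask in a Fourier plane \cite{Harkness}. One round trip through a thin slice and such a mask is described by the nonlocal map
\begin{equation}\label{map}
E_{n+1}(x)=\int_{\R^d}K(x-y)\,f(E_n(y))\,dy .
\end{equation}
Here $E_n$ is the complex field, $f$ is the response of the slice and $K$ is the propagator. Maps of this form also model oscillators with delay \cite{KP} and vibrated granular layers \cite{VO}.

Okulov \cite{Okulov03} expanded (\ref{map}) in the moments of $K$; see also \cite{Okulov19}. He obtained the Kolmogorov--Petrovsky--Piskunov (KPP), nonlinear Schr\"odinger (NLS), Ginzburg--Landau (GLE) and Swift--Hohenberg (SHE) equations, together with equations of Burgers and Korteweg--de Vries (KdV) type that contain a source. He proposed the cavity as an analog simulator of these equations. The derivations are formal, they give scalar equations only, and the kernel and the slice are adapted to each equation. Reductions to the GLE have been proved for differential equations \cite{KSM}, lattice maps \cite{Collet} and nonlocal nonlinearities \cite{KT}. These theorems concern one limiting equation and do not say which equations can be reached.

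Universality is known in other settings. Arbitrary finite-dimensional dynamics can be realized in parabolic equations and in potential wells by adjusting the equation \cite{Polacik,Vakulenko,Tao}. Turaev \cite{Turaev} proved that a generic two-dimensional map in the absolute Newhouse domain approximates, after iteration and rescaling, every orientation-preserving diffeomorphism of a disc. Specially built multicomponent systems simulate cellular automata \cite{Omohundro} and Turing machines \cite{CR}. Neural operators approximate maps between function spaces by means of many channels, biases and independently chosen layers \cite{LLS}. An optical simulator of cellular automata has been built with a digital output layer \cite{MST}. The map (\ref{map}) has much less freedom than these constructions. It has one scalar field, a prescribed nonlinearity, no injected signal, and the same convolution at every step.

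We show that (\ref{map}) can nevertheless reproduce all deterministic translation-invariant dynamics. The kernel need not be adapted to the equation, since one generic kernel above threshold serves for all of them. To our knowledge, no such result was known for a spatially extended system.

Four ingredients are borrowed: polynomial approximation of shift-invariant maps \cite{BC,SX}, elimination of fast variables as in \cite{Vakulenko}, one-way coupling by interference through damped modes \cite{MC}, and the category argument of \cite{Turaev}. The new part, in Sections 4--6, places an arbitrary network of fields inside an arbitrarily small perturbation of one scalar kernel.

\section{Threshold criterion.}

All fields are bounded and continuous. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_1$ for the $L^1$ norm or the total variation of a measure. For a vector of field components, $|v|=\sum_j|v_j|$.

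The dimension $d\ge1$ is arbitrary. The kernel lies in $L^1(\R^d)$, as it does for a cavity with a smooth finite aperture in a Fourier plane. Its mask is $\hat K(\xi)=\int K(x)e^{-i\xi\cdot x}dx$. The slice is continuous, and
\begin{equation}\label{slice}
f(E)=g(|E|^2)E,\qquad g(I)=G\bigl(1+\beta I^q+o(I^q)\bigr)\quad(I\to0),
\end{equation}
with complex $G\ne0$, $\beta\ne0$ and an integer $q\ge1$. This covers saturable gain, saturable absorption, Kerr media, and every nonconstant analytic $g$ with $g(0)\neq0$. The small-signal gain per round trip is
\[
\sigma(K)=\max_\xi|G\hat K(\xi)| ,
\]
and the lasing threshold is $\sigma=1$.

\medskip\noindent{\bf Evolution laws.}
Let $\Lip(m,R)$ be the set of functions $u:\R^d\times[0,1]\to\R^m$ that are bounded by $R$ and $R$-Lipschitz. It is compact under locally uniform convergence. An \emph{evolution law} is a closed subset $\mathcal U$ of some $\Lip(m,R)$ that is invariant under translations in $x$ and in which $u(\cdot,0)$ determines $u$. Any finite time interval can be rescaled to $[0,1]$, and a complex field counts as two real ones.

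For example, consider the equation
\[
u(s)=\mathcal A_s*u(0)+\int_0^s\mathcal B_{s-s'}*\mathcal F(u(s'))\,ds',
\]
with integrable matrix kernels, $\int_0^1\|\mathcal B_s\|_1ds<\infty$, and locally Lipschitz $\mathcal F$. Its solutions in $\Lip(m,R)$ form a law. Closedness follows from dominated convergence, and uniqueness from contraction on short intervals. This covers KPP, Burgers, GLE, SHE and the mild form of the incompressible Navier--Stokes equations, with data that need not decay.

For KdV or NLS, take any set of solutions that is compact in $C([0,1];H^k)$, with $k$ large, on $\R^d$ or on a torus. Its translates together with the zero solution form a law, by uniqueness in $H^k$.

\medskip\noindent{\bf Codes.}
The components of $u$ are written on carrier waves. A \emph{code} is a map
\begin{equation}\label{code}
J[v](x)=e^{i\xi_0\cdot x}\Bigl(\rho(x_1)+\delta\sum_{j=1}^m v_j(\lambda x)\,e_j(x_1)\Bigr),\qquad\lambda,\delta>0 .
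\end{equation}
The reference wave $\rho$ and the carriers $e_j$ are smooth, with a common period $\ell$. We require that $|e_j|\le1$ and that the $e_j$ be orthonormal for the average over some interval $\Omega$ of length at most $\ell$. The code is local and affine in $v$, so it performs no part of the evolution.

We say that $K$ \emph{reproduces} a set $\mathcal U\subset\Lip(m,R)$ \emph{with accuracy} $\varepsilon$ if there are a code with $\lambda\ell\le\varepsilon$, an integer $N\ge1/\varepsilon$ and a real $\omega$ with the following property. The orbits of (\ref{map}) that start from $E_0=J[u(\cdot,0)]$, $u\in\mathcal U$, satisfy $\|E_0\|\le\varepsilon$ and
\begin{equation}\label{track}
\sup_{u\in\mathcal U}\ \max_{0\le n\le N}\bigl\|E_n-e^{in\omega}J[u(\cdot,n/N)]\bigr\|<\varepsilon\delta .
\end{equation}
The kernel is \emph{universal} if it reproduces every evolution law with every accuracy.

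The error in (\ref{track}) is that of the whole field, measured against the signal amplitude $\delta$. To read the result, multiply $e^{-i\xi_0\cdot x-in\omega}E_n-\rho$ by $\bar e_j/\delta$ and average in $x_1$ over a nearby periodic copy of $\Omega$. This returns $u_j(\lambda x,n/N)$ within $(1+R)\varepsilon$. In particular, a set can be reproduced with every accuracy only if the initial state determines $u$. Determinism therefore cannot be dropped from the definition of a law.

\medskip\noindent{\bf Theorem.} {\it Let $f$ satisfy (\ref{slice}).

(a) The universal kernels contain a dense $G_\delta$ subset of the open set $\{K\in L^1:\sigma(K)>1\}$. For one given law and accuracy, the kernels that reproduce it contain an open dense subset of this set.

(b) No kernel with $\sigma(K)<1$ is universal.

(c) If instead $f(E)=GE$, no kernel is universal.}

\medskip
Smooth compactly supported masks give a dense subset of $L^1$, so each single task can be done with such a mask. If $|G|>1$, the masks in (a) can be taken passive, since the set $1/|G|<\max|\hat K|<1$ is open and nonempty.

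\medskip\noindent{\it Proof of (b).}
The spectral radius formula in the convolution algebra $L^1$ gives $\|(GK)^{*n}\|_1^{1/n}\to\sigma(K)$. Choose $n_0$ with $\|(GK)^{*n_0}\|_1\le1/4$. For $n\le n_0$ we have $E_n=(GK)^{*n}*E_0+o(\|E_0\|)$. Hence all sufficiently weak fields obey
\[
\|E_N\|\le C\,2^{-\lfloor N/n_0\rfloor}\|E_0\| .
\]
Take the law consisting of $u\equiv1$ and $u\equiv-1$. Since $\|e_1\|=1$, one of the two coded fields has $\|E_0\|\ge\delta$. For this field (\ref{track}) gives $\|E_N\|\ge(1-\varepsilon)\|E_0\|$. This is impossible for small $\varepsilon$, because $N\ge1/\varepsilon$. $\Box$

\medskip\noindent{\it Proof of (c).}
Take the law $u^c=c+c^2s$ with $c\in\{-1,0,1\}$. By linearity the three orbits satisfy $E_N^{1}+E_N^{-1}-2E_N^{0}=0$. The same combination of the coded final states has norm $2\delta$. So (\ref{track}) forces $\varepsilon>1/2$. $\Box$

\medskip
Part (a) is proved by four successive limits. A constant $C$ may depend on parameters fixed in earlier steps. It never depends on $u$, on the number $b$ introduced below, or on the parameter being sent to its limit. Each application of Gronwall's inequality also gives existence on the whole time interval, by continuation.

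\section{Fast relaxation limit.}

We first replace a law by a polynomial. The signal will later be multiplied by a cutoff with values $b\in[0,1]$, so we carry this factor from the start.

\medskip\noindent{\bf Lemma 1.} {\it For every law $\mathcal U$ and every $\eta>0$ there are points $y_1,\dots,y_M\in\mathbb Q^d$ and a polynomial map $Q$ with rational coefficients such that
\begin{equation}\label{poly}
\bigl|bu(x,s)-Q\bigl(b,\,bs,\,bu(x+y_1,0),\dots,bu(x+y_M,0)\bigr)\bigr|\le\eta
\end{equation}
for all $u\in\mathcal U$, $x\in\R^d$ and $s,b\in[0,1]$.}

\medskip\noindent{\it Proof.}
In the compact space of triples $(u,s,b)$, collapse the closed set $b=0$ to a point. The functions $b$, $bs$ and $bu_j(y,0)$, $y\in\mathbb Q^d$, are continuous on the quotient. They separate its points, because $u(\cdot,0)$ determines $u$. The functions $bu_j(0,s)$ are also continuous there. The Stone--Weierstrass theorem gives (\ref{poly}) at $x=0$, and the coefficients can be rounded to rationals. Translation invariance gives every $x$. $\Box$

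\medskip
Let $\mathcal V$ be the set of all $u\in\Lip(m,R)$ that satisfy (\ref{poly}) for given $\eta$, $y_1,\dots,y_M$ and $Q$. We call it a \emph{polynomial family of width} $\eta$. We fix one such family until the end of Lemma 5.

A \emph{network} is a finite system of real fields on $\R^d$, called nodes, of the form
\begin{equation}\label{net}
\partial_sU_j=\nu_j*U_j+\sum_{k\ne j}a_{jk}U_k+\sum_kc_{jk}U_k^2 .
\end{equation}
The $\nu_j$ are finite real measures, and $a_{jk},c_{jk}$ are real constants. Each node has a level $h_j\in\{0,1\}$, and $c_{jk}\neq0$ is allowed only if $h_j=1$ and $h_k=0$.

\medskip\noindent{\bf Lemma 2.} {\it There are a network, whose first $m+1$ nodes have level $0$, and a number $\alpha>0$ with the following property. For $u\in\mathcal V$ and $b\in[0,1]$ put
\[
U^{\id}(s)=\bigl(bu(\cdot,s),\ \alpha b,\ 0,\dots,0\bigr).
\]
Then the solution with $U(0)=U^{\id}(0)$ satisfies $|U-U^{\id}|\le3\eta$ on $\R^d\times[0,1]$.}

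\medskip\noindent{\it Proof.}
Let $Q'$ be the derivative of $Q$ in its second argument. For $V=(v,\zeta,v^*,\chi)$ consider the system $\partial_sV=F(V)$ given by
\begin{gather*}
\partial_s\zeta=0,\qquad\partial_s\chi=\zeta,\\
\partial_sv=\partial_sv^*=\zeta\,Q'\bigl(\zeta,\chi,(v-v^*)(\cdot+y_1),\dots,(v-v^*)(\cdot+y_M)\bigr),
\end{gather*}
with $V(0)=(bu(\cdot,0),b,0,0)$. Then $\zeta=b$, $\chi=bs$ and $v-v^*=bu(\cdot,0)$. Therefore
\[
v(s)=bu(\cdot,0)+Q(b,bs,\dots)-Q(b,0,\dots).
\]
Using (\ref{poly}) at the times $s$ and $0$, we get $|v-bu|\le2\eta$.

The polynomial $F$ has no constant term. It can be computed from $V$ by a finite sequence of gates $X_l$ of three kinds:
\begin{itemize}
\item a linear combination of earlier quantities;
\item the square of an earlier gate of the first kind;
\item $(1-\varrho*)^{-1}$ applied to an earlier quantity, where $\|\varrho\|_1\le1/2$.
\end{itemize}
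Indeed, products are differences of squares. A translation $S$ equals $3[(1-\varrho*)^{-1}-1]$, where $\varrho*=-\sum_{n\ge1}(-S/3)^n$.

Every gate thus has the form $(1-\varrho_l*)X_l=B_l(V,X_1,\dots,X_{l-1})$, with $\varrho_l=0$ for the first two kinds. Replace this relation by
\[
\mu\,\partial_sX_l=-(1-\varrho_l*)X_l+B_l,\qquad X_l(0)=0,
\]
and replace $F$ by the output gates. Give level $1$ to the squares and level $0$ to all other unknowns. The result is a network. Denote its $V$-components by $V^\mu$.

The semigroup generated by $-(1-\varrho_l*)/\mu$ has norm at most $e^{-s/2\mu}$. As long as $\|V^\mu-V\|\le1$, induction on $l$ therefore bounds all $X_l$ independently of $\mu$. So $\partial_sV^\mu$ is bounded too. Let $Y_l$ be the exact value of gate $l$ at the input $V^\mu$. Then $\partial_sY_l$ is bounded, and
\[
\mu\,\partial_s(X_l-Y_l)=-(1-\varrho_l*)(X_l-Y_l)+O\Bigl(\mu+\max_{l'<l}\|X_{l'}-Y_{l'}\|\Bigr).
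\]
A second induction gives $\|X_l-Y_l\|\le C(\mu+e^{-s/4\mu})$. Hence $V^\mu$ solves $\partial_sV=F(V)$ up to a residual whose norm has time integral $O(\mu)$. Gronwall's inequality gives $\|V^\mu-V\|\le C\mu$.

Fix a small $\mu$, and multiply every unknown except $v$ by a small $\alpha$. This changes only the coefficients of the network. Node $m+1$ becomes $\alpha\zeta=\alpha b$, and the nodes after it become $O(\alpha)$. $\Box$

\section{Weak signal limit.}

We now realize the network with the single nonlinearity
\[
\Phi(\psi)=\beta|\psi|^{2q}\psi .
\]
Nodes will be Fourier lines in an auxiliary angle $\theta\in\T=\R/2\pi\mathbb Z$. A mask cannot couple different lines. The coupling comes from scattering on a strong reference wave $P=e^{i\phi(\theta)}$, where $\phi$ is a real trigonometric polynomial of period $2\pi/3$. In this section $P$ is held fixed.

Scattering on $P$ is reciprocal, whereas the network is not. We therefore add damped lines, called idlers. Number the nodes $j=1,2,\dots$, and continue the numbering with the idlers $r$. Assign them the lines
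\[
p_j=10^j\equiv1,\qquad p_r=-10^r\equiv-1\pmod 3 .
\]
Let $\Pi_S$ be the projection onto these finitely many lines. Let $L_S$ be an operator that acts on each of them by convolution in $x$ with a finite measure. Consider
\begin{equation}\label{frozen}
\partial_tw=L_Sw+\Pi_S\Phi(P+w),\qquad w=\Pi_Sw .
\end{equation}

\medskip\noindent{\bf Lemma 3.} {\it For small $\kappa>0$ one can choose the idlers, $\phi$ and $L_S$, independently of $u$ and $b$, so that
\[
\Bigl\|w(t)-\kappa^3\sum_jU_j^{\id}(\kappa^4t)\,e^{ip_j\theta}\Bigr\|\le4\eta\kappa^3,\qquad0\le t\le\kappa^{-4},
\]
for the solution of (\ref{frozen}) for which the left side vanishes at $t=0$.}

\medskip\noindent{\it Proof. Available couplings.}
Since $|P|=1$, we have $\Phi(P+w)=\beta P(1+\bar Pw)^{q+1}(1+P\bar w)^q$. Hence
\begin{align*}
\beta^{-1}\Phi(P+w)={}&P+(q+1)w+qP^2\bar w\\
&+\tbinom{q+1}2\bar Pw^2+q(q+1)Pw\bar w+\tbinom q2P^3\bar w^2+O(|w|^3).
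\end{align*}
All powers of $P$ have their Fourier spectrum in $3\mathbb Z$. So $\Pi_SP=0$, and only the following Fourier coefficients enter the linear and quadratic terms of (\ref{frozen}):
\begin{itemize}
\item $\widehat{P^2}(p_j+p_r)$, for a node $j$ and an idler $r$;
\item $\hat P(p_a+p_{a'}-p_{a''})$, where $a,a'$ are of one kind (node or idler) and $a''$ is of the other;
\item $\widehat{P^3}(p_a+p_{a'}+p_{a''})$, where all three are of one kind.
\end{itemize}
The frequencies in this list are $10^j-10^r$ and $\pm(10^a+10^{a'}+10^{a''})$, and each multiset of indices occurs with one sign only. An integer has at most one decimal expansion with digits in $[-3,3]$. Hence these frequencies are nonzero and have distinct absolute values.

Take $\phi=\sum_p(z_pe^{ip\theta}+\mathrm{c.c.})$, summed over the listed frequencies. The smooth map from $(z_p)$ to the listed coefficients vanishes at $0$. Its derivative there multiplies each $z_p$ by $i$, $2i$ or $3i$. By the inverse function theorem, the listed coefficients can be given any sufficiently small values.

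We prescribe
\[
q\beta\,\widehat{P^2}(p_j+p_r)=H_{jr},\qquad\tbinom{q+1}2\bar\beta\,\hat P(2p_j-p_r)=T_{jr},
\]
and set all other listed coefficients to zero. Write
\[
w=\sum_jZ_je^{ip_j\theta}+\sum_r\bar W_re^{ip_r\theta}.
\]
Let $L_S$ act as $D_j-(q+1)\beta$ on line $p_j$ and as $-\bar\gamma_r-(q+1)\beta$ on line $p_r$. Then (\ref{frozen}) becomes
\begin{align}
\partial_tZ_j&=D_jZ_j+\sum_rH_{jr}W_r+\frac{2\beta}{\bar\beta}\sum_rT_{jr}\bar W_r\bar Z_j+O(\|w\|^3),\label{Z}\\
\partial_tW_r&=-\gamma_rW_r+\sum_k\bar H_{kr}Z_k+\sum_kT_{kr}\bar Z_k^2+O(\|w\|^3).\label{W}
\end{align}

\noindent{\it Wiring.}
For each linear term $a_{jk}U_k$ of (\ref{net}), use two idlers $r,r'$ with
\begin{gather*}
\gamma_r^{-1}=1+i,\qquad\gamma_{r'}^{-1}=1-i,\qquad H_{kr}=H_{kr'}=\kappa,\\
H_{jr}=\frac{a_{jk}\kappa^{3+h_j-h_k}}{2+2i},\qquad H_{jr'}=iH_{jr}.
\end{gather*}
The two paths add in one direction and cancel in the other:
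\begin{equation}\label{oneway}
\frac{H_{jr}\bar H_{kr}}{\gamma_r}+\frac{H_{jr'}\bar H_{kr'}}{\gamma_{r'}}=a_{jk}\kappa^{4+h_j-h_k},\qquad
\frac{H_{kr}\bar H_{jr}}{\gamma_r}+\frac{H_{kr'}\bar H_{jr'}}{\gamma_{r'}}=0 .
\end{equation}
For each nonzero term $c_{jk}U_k^2$, use one idler $r$ with $\gamma_r=1$, $H_{jr}=\kappa$ and $T_{kr}=\kappa c_{jk}$. All other entries of $H$ and $T$ are zero. Finally, put
\[
D_jZ=\kappa^4\nu_j*Z-\sum_r\frac{|H_{jr}|^2}{\gamma_r}\,Z .
\]
The number of idlers does not depend on $\kappa$. All entries of $H$ and $T$ are $O(\kappa)$, so $\phi$ exists for small $\kappa$. Also $\mathrm{Re}\,\gamma_r\ge1/2$.

\medskip\noindent{\it Estimate.}
Put $Z_j=\kappa^{3+h_j}\tilde U_j$ and $s=\kappa^4t$. Initially $\tilde U=U$ and $W=0$, where $U$ is the solution from Lemma 2. We work on the interval where $\|\tilde U-U\|\le1$ and $\|W_r\|\le\kappa^3$. There the cubic remainders are $O(\kappa^9)$.

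Duhamel's formula for (\ref{W}) gives $W_r=O(\kappa^4)$ for every idler. An idler with some $T_{kr}\neq0$ is coupled linearly only to a node of level $1$, so for it $W_r=O(\kappa^5)$. The term containing $T_{jr}$ in (\ref{Z}) is therefore $O(\kappa^9)$ as well.

Add to (\ref{Z}) the equations (\ref{W}) multiplied by $H_{jr}/\gamma_r$. The terms linear in $W$ cancel. By (\ref{oneway}) and the choice of $D_j$,
\begin{align*}
\partial_t\Bigl(Z_j+\sum_r\frac{H_{jr}}{\gamma_r}W_r\Bigr)={}&\kappa^4\nu_j*Z_j+\sum_{k\ne j}a_{jk}\kappa^{4+h_j-h_k}Z_k\\
&+\kappa^2\sum_kc_{jk}\bar Z_k^2+O(\kappa^9).
\end{align*}
The sum on the left is $O(\kappa^5)$. Integrate in time and divide by $\kappa^{3+h_j}$. Since $c_{jk}\ne0$ requires $h_j=1$ and $h_k=0$, we obtain
\[
\tilde U_j(s)=U_j(0)+\int_0^s\Bigl(\nu_j*\tilde U_j+\sum_{k\ne j}a_{jk}\tilde U_k+\sum_kc_{jk}\overline{\tilde U}_k^{\,2}\Bigr)ds'+O(\kappa).
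\]
The real solution $U$ satisfies the same equation with no error. Gronwall's inequality gives $\|\tilde U-U\|\le C\kappa$. For small $\kappa$ both working bounds are improved, so they hold up to $s=1$. Thus
\[
w=\kappa^3\sum_j\kappa^{h_j}U_je^{ip_j\theta}+O(\kappa^4).
\]
Since $U_j^{\id}=0$ on nodes of level $1$, Lemma 2 completes the proof. $\Box$

\section{Sparse signal limit.}

In a real cavity the signal acts back on the reference wave. That wave may also be unstable, for example in a saturable absorber. We overcome both difficulties by confining the signal to a short arc of a second angle $\vartheta$, while the filter averages the reference wave over all $\vartheta$.

Fix $\kappa$, $P$ and $L_S$ from Lemma 3, and let $\mathbb G=\R^d\times\T^2$ with coordinates $(x,\theta,\vartheta)$. Let $\Pi_0$ be the average over $\vartheta$ and over the three shifts of $\theta$ by multiples of $2\pi/3$. The projection $\Pi_S$ acts on $\theta$ only, as before. Then $\Pi_0\Pi_S=\Pi_S\Pi_0=0$. Put
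\[
\Pi=\Pi_0+\Pi_S,\qquad\mathcal L_0=-\beta\Pi_0+L_S\Pi_S,\qquad\mathcal L=\mathcal L_0-\Gamma(1-\Pi),
\]
with $\Gamma>0$. The operator $\mathcal L$ is convolution with a finite measure on $\mathbb G$, which we denote by the same letter. Consider
\begin{equation}\label{lift}
\partial_t\Psi=\mathcal L\Psi+\Phi(\Psi).
\end{equation}
Let $b(\vartheta)\in[0,1]$ be a smooth function that equals $1$ on some arc and is supported in an arc of length $\Delta$. Define
\[
\Psi^{\id}(t)=P(\theta)+\kappa^3b(\vartheta)\Bigl(\alpha e^{ip_{m+1}\theta}+\sum_{j=1}^mu_j(x,\kappa^4t)\,e^{ip_j\theta}\Bigr).
\]

\medskip\noindent{\bf Lemma 4.} {\it For small $\Delta$ and large $\Gamma$, the solution of (\ref{lift}) with $\Psi(0)=\Psi^{\id}(0)$ satisfies
\[
\|\Psi(t)-\Psi^{\id}(t)\|\le5\eta\kappa^3,\qquad0\le t\le\kappa^{-4}.
\]
Moreover, $\Psi(t)$ is Lipschitz on $\mathbb G$, uniformly in $t$ and in $u\in\mathcal V$.}

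\medskip\noindent{\it Proof.}
Let $w_b$ be the solution from Lemma 3. It depends continuously on $b$, and it vanishes for $b=0$ because $\Pi_S\Phi(P)=0$. Put $\Psi^*=P+w_{b(\vartheta)}$. By Lemma 3, $\|\Psi^*-\Psi^{\id}\|\le4\eta\kappa^3$.

Outside the support of $b$ we have $\Phi(\Psi^*)=\beta P$. Hence $\Pi_0\Phi(\Psi^*)=\beta P+O(\Delta)$. Together with (\ref{frozen}), this gives
\[
\partial_t\Psi^*=\mathcal L_0\Psi^*+\Pi\Phi(\Psi^*)+O(\Delta).
\]
The component $(1-\Pi)\Psi$ starts from zero and is damped at the rate $\Gamma$. As long as $\|\Psi-\Psi^*\|\le1$, its source is bounded, so it is $O(1/\Gamma)$. Consequently
\[
\partial_t\Pi\Psi=\mathcal L_0\Pi\Psi+\Pi\Phi(\Pi\Psi)+O(1/\Gamma).
\]
The time interval is already fixed. Gronwall's inequality gives $\|\Psi-\Psi^*\|\le C(\Delta+1/\Gamma)$, where $C$ does not depend on $\Delta$, $\Gamma$ or the shape of $b$. No stability of $P$ is needed. This proves the first claim.

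Now fix $b(\vartheta)$ and $\Gamma$. The initial fields are uniformly Lipschitz, and (\ref{lift}) commutes with translations of $\mathbb G$. Gronwall's inequality for the difference between $\Psi$ and its translate proves the second claim. $\Box$

\section{Low gain limit.}

It remains to remove the auxiliary angles and return to the map (\ref{map}). We do this near a spatial frequency at which the net gain of a given cavity vanishes.

\medskip\noindent{\bf Lemma 5.} {\it Let $K_0\in L^1$ and $\sigma(K_0)\ge1$. Arbitrarily close to $K_0$ in $L^1$ there are kernels that reproduce $\mathcal V$ with accuracy $6\eta$.}

\medskip\noindent{\it Proof. Removal of the angles.}
For a large integer $\Lambda$, consider the homomorphism
\[
\iota:\R^d\to\mathbb G,\qquad\iota(x)=(x,\ \Lambda^2x_1,\ \Lambda x_1).
\]
Given a point $Y=(x,\theta,\vartheta)$, first move $x_1$ by at most $2\pi/\Lambda$ to match $\vartheta$. Then move it by at most $2\pi/\Lambda^2$ to match $\theta$, which changes the last coordinate by at most $2\pi/\Lambda$. This defines a Borel map $z:\mathbb G\to\R^d$ such that $\iota(z(Y))$ is within $C/\Lambda$ of $Y$.

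Let $L$ be the image of the measure $\mathcal L$ under $z$, convolved with a probability density supported in $|x|\le\Lambda^{-3}$. Then $L\in L^1(\R^d)$ and $\|L\|_1\le\|\mathcal L\|_1$. In the convolution $L*(\Psi\circ\iota)$, each shift $Y$ occurring in $\mathcal L\Psi$ is replaced by shifts within $C/\Lambda$ of $Y$. By the Lipschitz bound of Lemma 4, the field $\psi^*(t)=\Psi(t)\circ\iota$ therefore satisfies
\begin{equation}\label{plane}
\partial_t\psi^*=L*\psi^*+\Phi(\psi^*)+O(1/\Lambda).
\end{equation}

\noindent{\it Discrete time.}
Put $\tau=\kappa^{-4}/N$ and
\[
f_\tau(\psi)=G^{-1}\tau^{-1/(2q)}f\bigl(\tau^{1/(2q)}\psi\bigr).
\]
By (\ref{slice}), $f_\tau(\psi)=\psi+\tau\Phi(\psi)+o(\tau)$ uniformly on bounded sets. Define
\[
\psi^0_{n+1}=f_\tau(\psi_n^0)+\tau L*f_\tau(\psi_n^0),\qquad\psi^0_0=\psi^*(0).
\]
Up to $o(\tau)$ per step, this is the Euler scheme for (\ref{plane}) without its error term. The bounds on $\|L\|_1$, $\psi^*$ and $\partial_t\psi^*$ do not depend on $\Lambda$. The discrete Gronwall inequality gives
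\begin{equation}\label{euler}
\max_{n\le N}\|\psi_n^0-\psi^*(n\tau)\|\le C/\Lambda+o(1)\qquad(N\to\infty).
\end{equation}
Fix $\Lambda$ and then $N$ so large that the right side is at most $\eta\kappa^3/3$.

\medskip\noindent{\it The given cavity.}
The mask $\hat K_0$ is continuous and tends to zero at infinity. Since $\sigma(K_0)\ge1$, there are $\xi_0$ and a real $\omega$ with $G\hat K_0(\xi_0)=e^{i\omega}$. Set
\begin{equation}\label{kernel}
K(x)=K_0(x)+\tau G^{-1}e^{i(\omega+\xi_0\cdot x)}\lambda^dL(\lambda x).
\end{equation}
Then $\|K-K_0\|_1\le\tau\|\mathcal L\|_1/|G|$ for every $\lambda$. This is as small as we wish if $N$ is large.

Substitute
\[
E_n(x)=\tau^{1/(2q)}e^{i(\xi_0\cdot x+n\omega)}\psi_n(\lambda x)
\]
into (\ref{map}). By the phase invariance of $f$, the map becomes exactly
\[
\psi_{n+1}=(A_\lambda+\tau L)*f_\tau(\psi_n),
\]
where $A_\lambda(x)=\lambda^{-d}A(x/\lambda)$ and $A(x)=Ge^{-i(\omega+\xi_0\cdot x)}K_0(x)$. Since $\int A=1$, the family $A_\lambda$ is an approximate identity as $\lambda\to0$.

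Take $\psi_0=\psi_0^0$. By induction on $n$, the functions $f_\tau(\psi_n^0)$, with $n\le N$ and $u\in\mathcal V$, are bounded and uniformly equicontinuous. Hence $A_\lambda*f_\tau(\psi_n^0)\to f_\tau(\psi_n^0)$ uniformly. The norm $\|A_\lambda\|_1$ does not depend on $\lambda$, and $f_\tau$ is uniformly continuous on bounded sets. Another induction over the $N$ steps gives $\|\psi_n-\psi_n^0\|\to0$, uniformly in $u$. Fix $\lambda$ so that these differences are at most $\eta\kappa^3/3$. With (\ref{euler}) and Lemma 4,
\begin{equation}\label{final}
\sup_{u\in\mathcal V}\max_{n\le N}\|\psi_n-\Psi^{\id}(n\tau)\circ\iota\|<6\eta\kappa^3 .
\end{equation}

\noindent{\it The code.}
With $\theta=\Lambda^2\lambda x_1$ and $\vartheta=\Lambda\lambda x_1$, put
\[
\delta=\tau^{1/(2q)}\kappa^3,\qquad e_j=b(\vartheta)e^{ip_j\theta},\qquad
\rho=\tau^{1/(2q)}P(\theta)+\delta\alpha\,b(\vartheta)e^{ip_{m+1}\theta}.
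\]
The common period is $\ell=2\pi/(\Lambda\lambda)$, so $\lambda\ell=2\pi/\Lambda$. For large $\Lambda$, an interval on which $b=1$ contains a full period of $\theta$, and the $e_j$ are orthonormal on that period. Also $\|E_0\|=O(\tau^{1/(2q)})$. So all side conditions in the definition hold once $\Lambda$ and $N$ are large. Since $\kappa^4n\tau=n/N$, inequality (\ref{final}) is (\ref{track}) with $\varepsilon=6\eta$. $\Box$

\medskip\noindent{\it Proof of (a).}
For a polynomial family $\mathcal V$ of width $\eta$, let $\mathcal O_{\mathcal V}$ be the set of kernels with $\sigma>1$ that reproduce it with accuracy $6\eta$. Keep the code, $N$ and $\omega$ fixed. The first $N$ iterates of (\ref{map}) depend continuously on $K\in L^1$, uniformly over bounded sets of initial fields. The inequality (\ref{track}) is strict, so $\mathcal O_{\mathcal V}$ is open. By Lemma 5 it is dense in $\{\sigma>1\}$.

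There are countably many polynomial families with integer $m,R$ and rational $\eta$. By Baire's theorem, the intersection of their sets $\mathcal O_{\mathcal V}$ is a dense $G_\delta$ subset of $\{\sigma>1\}$. Given a law and an accuracy $\varepsilon$, Lemma 1 places the law inside one of these families with $6\eta\le\varepsilon$. Every kernel in the corresponding $\mathcal O_{\mathcal V}$ reproduces the law with accuracy $\varepsilon$. Hence every kernel in the intersection is universal. $\Box$

\section{Conclusion.}

The equations found in \cite{Okulov03} are a small part of the dynamics contained in the nonlocal map. Once the slice is nonlinear and the gain exceeds threshold, a generic kernel contains every deterministic translation-invariant evolution. This includes systems of many fields, with nonlinearities unrelated to that of the slice. The equation is selected by the reference wave and the carriers, while the cavity stays the same. Formula (\ref{kernel}) gives the perturbation that adds any one task to a given cavity.

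The theorem describes what the map can do in principle, and it has four limitations. First, it concerns arbitrary finite times, whereas the constructions in \cite{Vakulenko,CR} work for all time. Second, the coded states need not be attracting, and we give no useful bound on the number of round trips or on the required precision. Third, genericity is meant in the $L^1$ topology: each single task is done by a smooth mask, but we have not shown that one smooth mask can do all of them. Finally, part (b) concerns weak fields only, and individual kernels exactly at threshold are not classified.

Phase invariance of the slice is used throughout. Whether a similar criterion holds for the real maps of granular layers \cite{VO} remains open.

\end{document}
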